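\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[NUMERICAL DIMENSION BY COUNTING SECTIONS]{On the positivity of the
numerical dimension in characteristic $p$: a proof by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cascini, Hacon, Musta\c{t}\u{a}, and Schwede says that a
pseudo-effective $\RR$-divisor $D$ on a smooth projective variety in
characteristic $p$ has positive numerical dimension unless
$D\equiv N_{\sigma}(D)$. We give a short proof that involves no higher
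cohomology, no trace map, and no lifting of sections. It rests on the fact that
the Frobenius morphism of an $n$-dimensional variety is finite of degree $p^n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $X$ is a smooth projective variety of dimension $n\geq 1$
over an algebraically closed field $k$, and $h^0(L)$ stands for
$\dim_kH^0(X,\cO_X(L))$. Nakayama \cite{Nakayama} attached two invariants to a
pseudo-effective $\RR$-divisor $D$ on $X$. One is the \emph{divisorial Zariski
decomposition} $D=P_{\sigma}(D)+N_{\sigma}(D)$, whose negative part
$N_{\sigma}(D)$ records the asymptotic fixed components of small ample
perturbations of $D$ (see \S 2). The other is the \emph{numerical dimension}
$\kappa_{\sigma}(D)$, the greatest integer $\ell$ for which
$h^0(\lfloor mD\rfloor+A)$ grows at least like $m^{\ell}$ for a suitable ample
divisor $A$. Our purpose is to give an elementary proof of the following
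relation between the two, due to Cascini, Hacon, Musta\c{t}\u{a}, and Schwede
\cite[Thm.~1.1]{CHMS}.

\begin{theorem}\label{thm_main}
Assume that ${\rm char}(k)=p>0$, and let $D$ be a pseudo-effective
$\RR$-divisor on $X$ with $D\not\equiv N_{\sigma}(D)$. Then one can find an
ample divisor $A$ and a constant $C>0$ with
$$h^0(\lfloor mD\rfloor+A)\geq Cm\quad\text{for every } m\geq 1.$$
In particular, $\kappa_{\sigma}(D)\geq 1$.
\end{theorem}

In characteristic zero the result goes back to Nakayama
\cite[Thm.~V.1.12]{Nakayama}; a short account based on Nadel vanishing was given
by Kawamata \cite[\S 2]{Kawamata}. These proofs, like the one in \cite{CHMS},
produce sections on a complete intersection curve and lift them to $X$. In
\cite{CHMS} the lifting requires the logarithmic trace map of Frobenius and its
compatibility with adjunction, a vanishing theorem for rational powers of ideals,
and the vanishing theorem of Fujita or that of Tango. One also needs a
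description of the divisors in the non-nef locus, in order to choose the curves.

None of this is used below. Instead of lifting sections, we count them in a very
large multiple of the divisor, where a Hilbert polynomial gives a lower bound.
The following inequality then takes us back to the divisor itself, at the cost of
a fixed twist.

\begin{theorem}\label{thm_count}
If ${\rm char}(k)=p>0$, then there is a divisor $G$ on $X$ such that
$$h^0(qL)\leq q^n\,h^0(L+G)$$
for every divisor $L$ on $X$ and every power $q$ of $p$.
\end{theorem}

To prove this, we embed the Frobenius push-forward of $\cO_X$ in a sum of $p^n$
line bundles, and iterate. The ingredients have precedents. An embedding of this
kind, with no control on the number of summands, is used for alterations in
\cite[Prop.~2.7]{CHMS}. Comparing a Frobenius push-forward with a free module of
the same rank is Monsky's method in Hilbert--Kunz theory \cite{Monsky}, and the
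way we keep the twist bounded is familiar from the construction of test elements
by Hochster and Huneke \cite{HH}. Theorem~\ref{thm_count} is a quantitative form
of the known fact that $h^0(L+G)>0$ for a fixed $G$ and all big $L$; see
\cite[Prop.~2.8 and Rem.~2.11]{CHMS}, where this is deduced from test ideals and,
following Totaro, from a theorem of Arapura. For blow-ups of $\PP^n$ at points in
characteristic zero, Dinh and H\`{a} \cite[\S 3.5]{DH} recently bounded volumes
by numbers of sections using Frobenius and reduction modulo $p$. An inequality in
the opposite direction, over the complex numbers, is \cite[Lem.~3.3]{CP}.

In \S 2 we recall the definition of $N_{\sigma}(D)$ and check that, under the
hypothesis of Theorem~\ref{thm_main}, the divisor $P_{\sigma}(D)$ has positive
degree. The Hilbert polynomial estimate is in \S 3. The characteristic plays no
role until \S 4, where both theorems are proved.

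\section{Review of the divisorial Zariski decomposition}

A \emph{divisor} has integer coefficients unless stated otherwise, and $\equiv$
denotes numerical equivalence. An $\RR$-divisor is \emph{pseudo-effective} when
its numerical class is a limit of effective classes. We use two standard facts
about bigness (see \cite[\S 2.2]{positivity}; the proofs work in every
characteristic): the sum of a pseudo-effective and an ample $\RR$-divisor is big,
and a big divisor $L$ has $|rL|\neq\emptyset$ for all $r\gg 0$.

Let $L$ be a big $\QQ$-divisor. For each $r\geq 1$ such that $rL$ is a divisor
with $|rL|\neq\emptyset$, let $Z_r$ be the fixed part of $|rL|$. These $r$ form a
semigroup of positive integers, necessarily finitely generated, and
$Z_{r+s}\leq Z_r+Z_s$. Hence the $Z_r$ involve only finitely many prime divisors
altogether, and by subadditivity the limit
\begin{equation}\label{eq_limit}
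N(L):=\lim_{r\to\infty}\frac{Z_r}{r}
\end{equation}
exists. Its coefficient along a prime divisor $\Gamma$ is the asymptotic order of
vanishing $\ord_{\Gamma}\|L\|$. It is immediate that $L-N(L)$ is
pseudo-effective, that $N(mL)=mN(L)$ for integers $m\geq 1$, and that
$N(L+A)\leq N(L)$ if $A$ is an ample $\QQ$-divisor.

For a pseudo-effective $\RR$-divisor $D$ one sets
\begin{equation}\label{eq_sigma}
N_{\sigma}(D):=\sup_A N(D+A),\qquad P_{\sigma}(D):=D-N_{\sigma}(D).
\end{equation}
Here $A$ runs over the ample $\RR$-divisors for which $D+A$ is a $\QQ$-divisor,
and the supremum is taken coefficient by coefficient. As is implicit in the
statement of Theorem~\ref{thm_main}, this defines an $\RR$-divisor: the
coefficients are finite and almost all zero (see \cite[\S III.1]{Nakayama}, whose
argument does not depend on the characteristic).

We need two well-known properties, and we prove both.

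\begin{lemma}\label{lem_psef}
If $D$ is pseudo-effective, then so is $P_{\sigma}(D)$.
\end{lemma}

\begin{proof}
Take $A_1,A_2,\ldots$ as in (\ref{eq_sigma}), with numerical classes tending to
zero. For any $A$ as in (\ref{eq_sigma}), the $\QQ$-divisor $A-A_i$ is ample for
$i\gg 0$, and then $N(D+A)\leq N(D+A_i)\leq N_{\sigma}(D)$. Thus $N(D+A_i)$ tends
to $N_{\sigma}(D)$, and the class of $P_{\sigma}(D)$ is the limit of the
pseudo-effective classes of $D+A_i-N(D+A_i)$.
\end{proof}

\begin{lemma}\label{lem_degree}
If $P\not\equiv 0$ is a pseudo-effective $\RR$-divisor and $H$ is an ample
divisor, then $(P\cdot H^{n-1})>0$.
\end{lemma}

\begin{proof}
Clearly $(P\cdot H^{n-1})\geq 0$, and we may assume $n\geq 2$. Supposing that
$(P\cdot H^{n-1})=0$, we show that $(P\cdot W)=0$ for every irreducible curve
$W\subset X$.

Replace $H$ by a multiple so that $\cI_W\otimes\cO_X(H)$ is globally generated,
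and let $E$ be an effective $\RR$-divisor. The members of $|H|$ containing $W$
have no common point outside $W$. Hence $n-1$ general such members meet in
dimension at most one on $X\smallsetminus W$, and in finitely many points on
$\Supp(E)\smallsetminus W$. Their intersection cycle is therefore $aW+W'$, where
$a\geq 1$ and $W'$ is an effective $1$-cycle with no component in $\Supp(E)$.
This gives $a(E\cdot W)\leq (E\cdot H^{n-1})$, and since the right-hand side is
non-negative,
$$(E\cdot W)\leq (E\cdot H^{n-1}).$$
Letting the class of $E$ tend to that of $P$, we get $(P\cdot W)\leq 0$.

This holds for every irreducible curve, in particular for the components of any
one of the cycles $W'$ above. Both terms on the right of
$0=(P\cdot H^{n-1})=a(P\cdot W)+(P\cdot W')$ are thus non-positive, and so
$(P\cdot W)=0$.
\end{proof}

\section{A general estimate for mobile linear systems}

The next statement is an elementary case of the usual lower bound for volumes by
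intersection numbers of nef divisors on a birational model (compare
\cite[\S 6]{Lehmann}).

\begin{proposition}\label{prop_mobile}
Let $M$ be a divisor such that $|M|$ is nonempty and has no fixed components. For
every very ample divisor $B$ we have
$$\liminf_{j\to\infty}\frac{h^0(j(M+B))}{j^n}\geq
\frac{(M\cdot B^{n-1})}{(n-1)!}.$$
\end{proposition}

\begin{proof}
Let $\pi\colon Y\to X$ be the blow-up of the base ideal of $|M|$, with
exceptional Cartier divisor $E$. Equivalently, $Y\subseteq X\times\PP^s$ is the
closure of the graph of the rational map given by $|M|$, and $M':=\pi^*M-E$ is
the pull-back of the hyperplane class of $\PP^s$. So $M'$ and $B':=\pi^*B$ are
base-point free, and $M'+B'$ is very ample. As $\pi(E)$ has codimension at least
two, $(E\cdot (B')^{n-1})=0$. The degree $d$ of $Y$ in the embedding given by
$M'+B'$ therefore satisfies
$$d=(M'+B')^n\geq n\,(M'\cdot (B')^{n-1})=n\,(M\cdot B^{n-1}),$$
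all terms of the binomial expansion being non-negative. Since $E$ is effective
and $\pi_*\cO_Y=\cO_X$, the Hilbert polynomial of $Y$ gives
$$h^0(j(M+B))\geq h^0\big(Y,\cO_Y(j(M'+B'))\big)\geq
\frac{d}{n!}\,j^n-O(j^{n-1}),$$
and the assertion follows.
\end{proof}

\section{Proofs of the two theorems}

From now on ${\rm char}(k)=p>0$. Let $F\colon X\to X$ be the absolute Frobenius
morphism and $K$ the function field of $X$. Because $k$ is perfect, $F$ is finite
of degree $[K:K^p]=p^n$, and $F_*$ does not change the $k$-dimension of the space
of global sections of a coherent sheaf. Moreover, $F^*\cO_X(L)\simeq\cO_X(pL)$
for every divisor $L$.

\begin{proof}[Proof of Theorem~\ref{thm_count}]
The sheaf $F_*\cO_X$ is coherent and torsion-free of rank $p^n$, so a basis of
its generic stalk embeds it in the constant sheaf $K^{\oplus p^n}$. Choose
finitely many generators of $F_*\cO_X$ on each member of a finite affine cover of
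$X$, and let $T$ be an effective divisor bounding the poles of all their
coordinates. Then
$$F_*\cO_X\hookrightarrow\cO_X(T)^{\oplus p^n}.$$
Tensoring with $\cO_X(L+T)$ and using the projection formula, we get
$$F_*\cO_X(pL+pT)\hookrightarrow\cO_X(L+2T)^{\oplus p^n}.$$
Put $G=2T$. As $G\leq pT$, taking global sections yields
$$h^0(pL+G)\leq p^n\,h^0(L+G)\quad\text{for every divisor } L.$$
If $q=p^e$, we apply this to $L,pL,\ldots,p^{e-1}L$ and use that $G$ is
effective to conclude that $h^0(qL)\leq h^0(qL+G)\leq q^n\,h^0(L+G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $G$ be as in Theorem~\ref{thm_count}. The classes of the fractional parts
$\{mD\}=mD-\lfloor mD\rfloor$ form a bounded set, so there is a very ample
divisor $H$ such that $A:=2H+G$ is ample and $H-\{mD\}$ is ample for all
$m\geq 1$. By hypothesis $P_{\sigma}(D)\not\equiv 0$, hence
Lemmas~\ref{lem_psef} and~\ref{lem_degree} give
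$$C:=\frac{(P_{\sigma}(D)\cdot H^{n-1})}{(n-1)!}>0.$$

Fix $m\geq 1$ and put $L=\lfloor mD\rfloor+H$. Since $L-mD$ is ample, $L$ is big,
and (\ref{eq_sigma}) gives $N(L)=mN(\frac{1}{m}L)\leq mN_{\sigma}(D)$. Thus
$L-N(L)-mP_{\sigma}(D)$ is the sum of an ample and an effective $\RR$-divisor,
whence
\begin{equation}\label{eq_degree}
\frac{\big((L-N(L))\cdot H^{n-1}\big)}{(n-1)!}\geq Cm.
\end{equation}

Let $q$ be a power of $p$ large enough that $|qL|\neq\emptyset$, and write
$qL=M_q+Z_q$, where $Z_q$ is the fixed part of $|qL|$. For every power $j$ of
$p$, Theorem~\ref{thm_count} applied to $L+H$ gives
$$h^0(\lfloor mD\rfloor+A)=h^0(L+H+G)\geq\frac{h^0(jq(L+H))}{(jq)^n}
\geq\frac{h^0(j(M_q+qH))}{j^nq^n}.$$
Letting $j\to\infty$ and using Proposition~\ref{prop_mobile} with $M=M_q$ and
$B=qH$, we find
$$h^0(\lfloor mD\rfloor+A)\geq\frac{(M_q\cdot (qH)^{n-1})}{(n-1)!\,q^n}
=\frac{\big((L-\frac{1}{q}Z_q)\cdot H^{n-1}\big)}{(n-1)!}.$$
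Finally, let $q\to\infty$. By (\ref{eq_limit}) and (\ref{eq_degree}) we obtain
$h^0(\lfloor mD\rfloor+A)\geq Cm$. Neither $A$ nor $C$ depends on $m$, so the
theorem is proved.
\end{proof}

\begin{thebibliography}{CHMS}

\bibitem[CHMS]{CHMS}
P.~Cascini, C.~Hacon, M.~Musta\c{t}\u{a}, and K.~Schwede,
\emph{On the numerical dimension of pseudo-effective divisors in positive
characteristic}, Amer. J. Math. \textbf{136} (2014), 1609--1628. Statements are
numbered as in arXiv:1206.6521.

\bibitem[CP]{CP}
S.~R.~Choi and J.~Park, \emph{Comparing numerical Iitaka dimensions again},
arXiv:2111.00934.

\bibitem[DH]{DH}
T.~H.~Dinh and T.~H.~H\`{a}, \emph{Frobenius dilation of Hilbert functions,
Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.

\bibitem[HH]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity},
M\'{e}m. Soc. Math. France (N.S.) \textbf{38} (1989), 119--133.

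\bibitem[Kaw]{Kawamata}
Y.~Kawamata, \emph{On the abundance theorem in the case $\nu=0$},
arXiv:1002.2682.

\bibitem[Laz]{positivity}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math.
Grenzgeb. (3), vol.~48, Springer-Verlag, Berlin, 2004.

\bibitem[Leh]{Lehmann}
B.~Lehmann, \emph{Comparing numerical dimensions}, Algebra Number Theory
\textbf{7} (2013), 1065--1100.

\bibitem[Mon]{Monsky}
P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983),
43--49.

\bibitem[Nak]{Nakayama}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14,
Mathematical Society of Japan, Tokyo, 2004.

\end{thebibliography}

\end{document}
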